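\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of the PLT for product structure]{A short proof of the Poisson Limit Theorem for systems with product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Auer's Poisson Limit Theorem for products and skew products whose fibre is exponentially mixing of all orders and whose base has polynomial deviation bounds. The proof uses one smooth cutoff, one application of the deviation bound, and an elementary inequality for sums over separated times. It also lowers the required dimension of the fibre. For skew products the original statement omits a uniformity assumption on the fibrewise return times. We supply it, show that it is automatic at almost every base point, and show by example that the statement is false without it.
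\end{abstract}
\maketitle

\part{Results}

\section{Introduction}

Among many independent trials, each unlikely to succeed, the successes form approximately a Poisson process. A dynamical system is said to satisfy the Poisson Limit Theorem (PLT) if the visits of a random orbit to a small set behave in the same way. This is known for Markov chains \cite{Pit}, toral automorphisms \cite{DGS}, many partially or nonuniformly hyperbolic maps \cite{Dol,CC}, and smooth maps that mix exponentially of all orders \cite{DFL}.

Auer \cite[Theorem 5]{Aue} discovered that mixing of one factor can be enough. The other factor may be a Diophantine rotation or a horocycle map. His proof approximates a ball by unions of rectangles and observes the fibre only when the base orbit is near the target. A PLT along this subsequence of times is proved by a case analysis. To recover the original time scale, an $L^2$ deviation bound is turned into a pointwise one and applied to sums of return times. Finally, the relation between hitting and return times is used to pass from rectangles back to balls.

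We give a proof that avoids these constructions. We smooth the ball in the product space and never change the time scale. Given the base point, the expected number of visits is then an ergodic sum of a single smooth function, and the $L^2$ bound applies to it as it stands. The case analysis is replaced by inequality \eqref{eq:sandwich}. The whole proof is in \S\ref{sec:sep} and \S\ref{sec:balls}.

Several ingredients are not ours. Counting well separated tuples of visits goes back to Sevast'yanov \cite{Sev} and Pitskel \cite{Pit}. It is combined with multiple mixing in \cite[\S2.6]{DFL}, and more recently in \cite{AL,Aue2}. From \cite[Proposition 20]{Aue} we keep the conditioning on the base and the use of the Cauchy--Schwarz inequality to discard clustered tuples. That a conditional intensity is an ergodic sum over the base is familiar from random dynamics \cite{RSV,CS}. Generating functions and inclusion--exclusion are used for hitting times of interval maps in \cite{KKP}. Our contribution is the direct argument that joins these ideas, the weaker dimension condition, and the correction explained in \S\ref{sec:main}. We do not treat the separate results of \cite{Aue} on $T,T^{-1}$ maps and on delayed return times.

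\section{Preliminaries}

Let $X,Y$ be Riemannian manifolds of dimensions $d,d'\geq1$, regular enough for the norms below to be defined. They carry probability measures $\mu,\nu$ with continuous densities. Let $R:Y\to Y$ preserve $\nu$, and let $T:X\times Y\to X$ be a measurable map such that each $T_y=T(\cdot,y)$ preserves $\mu$. Then
\[
S(x,y)=(T_y(x),R(y))
\]
preserves $m=\mu\times\nu$. We write $S^n(x,y)=(T_y^n(x),R^n(y))$. A subscript, as in $\mu_A$, denotes conditioning on a set.

For $Q\subset X\times Y$, $B\subset Y$ and $A\subset X$, let $\varphi_Q(z)$, $\varphi_B(y)$ and $\varphi_{A,y}(x)$ be the least $n\geq1$ with $S^n(z)\in Q$, $R^n(y)\in B$ and $T_y^n(x)\in A$, respectively. Let $\Phi_Q$ be the sequence consisting of $\varphi_Q$ and the subsequent gaps between visits to $Q$. The value $\infty$ is allowed.

Fix $z^*=(x^*,y^*)$. As in the proof of \cite[Theorem 5]{Aue}, both densities are taken to be positive at this point. Throughout,
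\[
Q=B_\rho(z^*),\qquad q=m(Q),\qquad \ell=|\log\rho|,\qquad 0<\rho<1,
\]
where the ball is taken in the product metric, and limits refer to $\rho\to0$. Thus $q\sim\kappa\rho^{d+d'}$ for some $\kappa>0$.

\begin{definition}
$S$ \emph{satisfies the PLT at $z^*$} if the law of $q\Phi_Q$ under $m$ converges to that of a sequence of independent standard exponential variables.
\end{definition}

\section{The PLT for (skew-)products}\label{sec:main}

The following assumptions are those of \cite{Aue}, except that we let the constants in (MEM) depend on $k$ and allow $\delta=0$.

\begin{itemize}
\item[(MEM)] For $\nu$-a.e.\ $y$ and each $k\geq2$ there are $r,C,\gamma>0$ such that, for $f_1,\dots,f_k\in C^r(X)$ and $0\leq n_1\leq\dots\leq n_k$,
\[
\Big|\int\prod_{i=1}^k f_i\circ T_y^{n_i}\dd\mu-\prod_{i=1}^k\int f_i\dd\mu\Big|
\leq Ce^{-\gamma\min_i(n_{i+1}-n_i)}\prod_{i=1}^k\|f_i\|_{C^r}.
\]
\item[(EE)] There are $r',C>0$ and $0\leq\delta<1$ such that, for $f\in C^{r'}(Y)$ and $N\geq1$,
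\[
\Big\|\sum_{n=0}^{N-1}f\circ R^n-N\int f\dd\nu\Big\|_{L^2(\nu)}\leq C\|f\|_{C^{r'}}N^\delta.
\]
\item[(LR)] For some $c>0$ and all $\rho$, we have $\varphi_{B_\rho(y^*)}\geq c\ell$ a.e.\ on $B_\rho(y^*)$.
\item[(SLR)] For some $\psi$ with $\psi(\rho)/\ell\to\infty$ and all $\rho$, we have $\varphi_{B_\rho(y^*)}\geq\psi(\rho)$ a.e.\ on $B_\rho(y^*)$.
\item[(LR$'$)] For $\nu$-a.e.\ $y$ there is $c_y>0$ such that, for all $\rho$, we have $\varphi_{B_\rho(x^*),y}\geq c_y\ell$ a.e.\ on $B_\rho(x^*)$.
\item[(NSR)] For some $\xi$ with $\xi(\rho)/\ell\to\infty$ and $\nu$-a.e.\ $y$,
\[
\mu_{B_\rho(x^*)}\big(\varphi_{B_\rho(x^*),y}\leq\xi(\rho)\big)\to0.
\]
\item[(BR)] Either (SLR) holds, or (NSR) holds together with (LR) or (LR$'$).
\end{itemize}

Return times to $Q$ involve base points within distance $\rho$ of $y^*$. A limit taken at each fixed $y$ does not control these. The proof in \cite{Aue} uses (NSR) and (LR$'$) in a form that does not depend on $y$; see hypotheses (II) and (III) of its Proposition 20. We need only the following.

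\begin{itemize}
\item[(U)] If (BR) is met through (NSR), there is a measurable $G\subset Y$ with $\nu_{B_\rho(y^*)}(G)\to1$ such that, along the radii $\rho=2^{-j}$, the limit in (NSR) is uniform in $y\in G$. If (LR$'$) is also used, one constant $c_y=c$ serves for these radii and all $y\in G$.
\end{itemize}
Under (SLR) this asks for nothing, and we put $G=Y$.

\begin{theorem}\label{thm:main}
Suppose that \textup{(MEM)}, \textup{(EE)}, \textup{(BR)} and \textup{(U)} hold, and that
\begin{equation}\label{eq:dim}
d>\frac{r'+\delta d'}{1-\delta}.
\end{equation}
Then $S$ satisfies the PLT at $(x^*,y^*)$.
\end{theorem}

The condition in \cite{Aue} is $d>3d'(r'+1)/(1-\delta)$, with the factor $3$ removed if (EE) holds pointwise. Both versions imply \eqref{eq:dim}, since $r'+\delta d'<d'(r'+1)$.

\begin{corollary}\label{cor:main}
Assumption \textup{(U)} can be omitted from Theorem \ref{thm:main}
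\begin{enumerate}[(i)]
\item at every point, if $S=T\times R$ is a direct product;
\item at every point where \textup{(SLR)} holds;
\item for any skew product and any $x^*$, at $\nu$-a.e.\ $y^*$.
\end{enumerate}
\end{corollary}

In particular, the applications of \cite[Theorem 5]{Aue} to direct products are unaffected by the correction. In the two remaining alternatives of (BR), the statement without (U) is false, as Example \ref{ex:counter} shows.

\section{Examples}

\begin{example}
Let $T$ satisfy \textup{(MEM)}. The maps $R$ below satisfy \textup{(SLR)} everywhere, and \textup{(EE)} with the listed exponents \cite[\S10]{Aue}. Here $n$ is the Diophantine exponent. So $T\times R$ satisfies the PLT wherever the density is positive, in the following dimensions.
\begin{center}\upshape
\begin{tabular}{l|c|c|c}
$R$ & $(d',r',\delta)$ & \cite{Aue} & Theorem \ref{thm:main}\\ \hline
Diophantine rotation & $(d',n,0)$ & $d>3d'(n+1)$ & $d>n$\\
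horocycle map & $(3,15,\frac56+\epsilon)$ & $d>288$ & $d>105$\\
skew shift & $(2,n,\frac12)$ & $d>12(n+1)$ & $d>2n+2$
\end{tabular}
\end{center}
\end{example}

\begin{example}\label{ex:counter}
Let $X=\TT^d$ with $d\geq13$ and $Y=\TT$, both with Lebesgue measure. The following systems satisfy \textup{(MEM)} with constants independent of $y$ and $k$, and \textup{(EE)} with $r'=1$, $\delta=\frac12$. In particular they meet the dimension condition of \cite{Aue}.
\begin{enumerate}[(i)]
\item The map $S(x,y)=(2x+(y,\dots,y),\,3y)$ satisfies \textup{(NSR)} and \textup{(LR$'$)} at the origin, but not the PLT.
\item There is a measurable skew product that satisfies \textup{(NSR)}, \textup{(LR$'$)} and \textup{(LR)} at a point where the PLT fails.
\end{enumerate}
\end{example}

These claims are verified in \S\ref{sec:ex}. They play no part in the proof of Theorem \ref{thm:main}.

\part{Proofs}

\section{Sums over separated times}\label{sec:sep}

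Let $v=(v_n)_{n\geq1}$ be a non-negative sequence with finite support. For $k\geq1$ and real $g\geq1$ put
\[
|v|=\sum_n v_n,\qquad M_g(v)=\max_n\sum_{|j-n|<g}v_j,\qquad
Z_k^g(v)=\sum_{\substack{n_1,\dots,n_k\\ |n_i-n_j|\geq g\ (i\neq j)}}v_{n_1}\cdots v_{n_k}.
\]
The tuples are ordered. Choose $n_1,\dots,n_k$ one after another. Each index already chosen excludes a mass of at most $M_g(v)$ from the next choice. Hence
\begin{equation}\label{eq:sandwich}
\big(|v|-kM_g(v)\big)_+^k\ \leq\ Z_k^g(v)\ \leq\ |v|^k.
\end{equation}

\begin{lemma}\label{lem:poisson}
For each $\rho$ in a sequence tending to $0$, let $u=(u_n)$ be a finite sequence of $[0,1]$-valued random variables, extended by zero, and let $p_n=\E u_n$. Let $\Delta$ be the least distance between two indices $n$ with $u_n>0$, or $\infty$ if there are fewer than two. Suppose that
\begin{enumerate}[(a)]
\item $|p|\to\lambda<\infty$ and $\ell\max_np_n\to0$;
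\item for each $k$ there is $K\geq1$ with $\E Z_k^{K\ell}(u)-Z_k^{K\ell}(p)\to0$;
\item $\Delta\geq c\ell$ a.s.\ for a fixed $c>0$, and $\PP(\Delta<K\ell)\to0$ for every $K$.
\end{enumerate}
Then $\E\prod_n(1-u_n)\to e^{-\lambda}$.
\end{lemma}

\begin{proof}
(i) Fix $k$, take $K$ from (b), and let $g=K\ell$. By (a), $M_g(p)\to0$. So \eqref{eq:sandwich} applied to $p$ gives $Z_k^g(p)\to\lambda^k$, and (b) gives
\[
\E Z_k^g(u)\to\lambda^k.
\]

(ii) By (c), $M_g(u)\leq2K/c+1$. So \eqref{eq:sandwich} applied to $u$ gives
\[
|u|\leq k(2K/c+1)+Z_k^g(u)^{1/k}.
\]
By (i), $\E|u|^k$ stays bounded. This holds for every $k$.

(iii) The sums $Z_k^1(u)$ and $Z_k^g(u)$ lie in $[0,|u|^k]$, and they agree unless $\Delta<g$. Therefore
\[
\E\big|Z_k^1(u)-Z_k^g(u)\big|\leq\PP(\Delta<g)^{1/2}\,\big(\E|u|^{2k}\big)^{1/2}\to0,
\]
and so $\E Z_k^1(u)\to\lambda^k$ for every $k$.

(iv) The $k$th derivative of $s\mapsto\prod_n(1-su_n)$ equals $(-1)^kZ_k^1(u)$ at $s=0$, and is at most $Z_k^1(u)$ in absolute value on $[0,1]$. With $Z_0^1=1$, Taylor's formula gives
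\[
\Big|\prod_n(1-u_n)-\sum_{k<L}\frac{(-1)^k}{k!}Z_k^1(u)\Big|\leq\frac{Z_L^1(u)}{L!}.
\]
Take expectations, let $\rho\to0$, and then let $L\to\infty$.
\end{proof}

\section{The PLT for balls}\label{sec:balls}

\subsection{Short returns}
The alternatives in (BR) enter only through the next lemma.

\begin{lemma}\label{lem:returns}
Assume \textup{(BR)} and \textup{(U)}. There is $c>0$ such that, for small $\rho$,
\begin{equation}\label{eq:R1}
\varphi_Q\geq c\ell\quad\text{a.e.\ on }Q\cap(X\times G).
\end{equation}
Moreover, for every $K$,
\begin{equation}\label{eq:R2}
m\big(Q\cap\{\varphi_Q\leq K\ell\}\big)=o(q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\rho\in[\rho,2\rho)$ be a power of $2$, and put $A=B_{\bar\rho}(x^*)$, $B=B_{\bar\rho}(y^*)$. Then $Q\subset A\times B$, $m(A\times B)=O(q)$, and
\[
\varphi_Q(x,y)\geq\max\big(\varphi_{A,y}(x),\varphi_B(y)\big).
\]
So each of (SLR), (LR) and (LR$'$) gives \eqref{eq:R1}. Let $\rho$ be small. Under (SLR) the set in \eqref{eq:R2} is null. Under (NSR) its measure is at most
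\[
m(A\times B)\Big(\sup_{y\in G}\mu_A\big(\varphi_{A,y}\leq\xi(\bar\rho)\big)+\nu_B(Y\setminus G)\Big)=o(q).\qedhere
\]
\end{proof}

\subsection{Approximation}
Take charts centred at $x^*$ and $y^*$ in which the metrics are Euclidean at the origin. In the product chart, $\dist(z,z^*)\sim|z|$ as $z\to z^*$. So we can choose $\epsilon=\epsilon(\rho)\to0$ with $\epsilon\geq1/\ell$ and $\{|z|\leq(1-\epsilon)\rho\}\subset Q$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
\[
f(z)=\chi\Big(\frac{|z|-(1-2\epsilon)\rho}{\epsilon\rho}\Big),\qquad
P(y)=\int f(x,y)\dd\mu(x),\qquad F(x,y)=f(x,y)1_G(y),
\]
with $f=0$ outside the chart. The function $f$ equals $1$ on a set of measure $q-o(q)$, and $G$ has density one at $y^*$. Hence
\begin{equation}\label{eq:L1}
0\leq F\leq f\leq1_Q,\qquad\int(1_Q-F)\dd m=o(q).
\end{equation}
The $C^s$ norms of $f$ in either variable are $O((\ell/\rho)^s)$, and $f(\cdot,y)$ vanishes outside a set of measure $O(\rho^d)$. So, uniformly in $y$,
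\begin{equation}\label{eq:norms}
\|F(\cdot,y)\|_{C^r}=O(\rho^{-2r}),\qquad P(y)=O(\rho^d),\qquad\|P\|_{C^{r'}}=O(\ell^{r'}\rho^{d-r'}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

(i) \emph{Generating functions.} Fix $0=t_0<\dots<t_J$ and $a_1,\dots,a_J\in[0,1]$. Put $a=\sum_ia_i1_{(t_{i-1},t_i]}$ and $\lambda=\int a(t)\dd t$. It suffices to show that
\begin{equation}\label{eq:goal}
\int\prod_{n\geq1}\big(1-a(nq)\,1_Q\circ S^n\big)\dd m\to e^{-\lambda}.
\end{equation}
Indeed, let $W(t)$ be the number of visits to $Q$ at times $1\leq n\leq t/q$. The integral is the joint generating function of the increments $W(t_i)-W(t_{i-1})$, evaluated at $(1-a_i)_i$. So \eqref{eq:goal} says that the finite-dimensional distributions of $W$ converge to those of a standard Poisson process. The $k$th visit occurs by time $t/q$ exactly when $W(t)\geq k$. Hence the visit times, multiplied by $q$, converge jointly to the Poisson arrival times. Taking differences gives the PLT.

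Let $N=\lfloor t_J/q\rfloor$ and $u_n=a(nq)\,F\circ S^n$, so that $u_n=0$ for $n>N$. Two products of numbers in $[0,1]$ differ by at most the sum of the distances between corresponding factors. By \eqref{eq:L1} and invariance, replacing the integrand in \eqref{eq:goal} by $\prod_n(1-u_n)$ changes the integral by at most $N\cdot o(q)=o(1)$. We will apply Lemma \ref{lem:poisson} to $u_n(\cdot,y)$ on $(X,\mu)$.

\smallskip
(ii) \emph{The conditional mean.} Since $T_y^n$ preserves $\mu$,
\[
p_n(y):=\int u_n(x,y)\dd\mu(x)=a(nq)\,(P1_G)(R^ny).
\]
By \eqref{eq:L1}, $\int P\dd\nu\sim q$. So (EE), the invariance of $\nu$ and \eqref{eq:norms} give
\[
\Big\|\sum_{t_{i-1}<nq\leq t_i}P\circ R^n-(t_i-t_{i-1})\Big\|_{L^2(\nu)}
=O\big(\ell^{r'}\rho^{\,d-r'-\delta(d+d')}\big)+o(1).
\]
The exponent is positive by \eqref{eq:dim}. Inserting the factor $1_G$ costs $N\cdot o(q)$ in $L^1(\nu)$, again by \eqref{eq:L1}. Hence
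\begin{equation}\label{eq:mean}
\sum_np_n\to\lambda\quad\text{in }L^1(\nu).
\end{equation}

(iii) \emph{The gaps.} Define $\Delta=\Delta(x,y)$ as in Lemma \ref{lem:poisson}. If $u_n(z)$ and $u_{n'}(z)$ are positive and $n<n'$, then $S^nz\in Q\cap(X\times G)$ and $\varphi_Q(S^nz)\leq n'-n$. By Lemma \ref{lem:returns} and invariance, for small $\rho$ and every $K$,
\begin{equation}\label{eq:gaps}
\Delta\geq c\ell\quad m\text{-a.e.},\qquad m(\Delta<K\ell)\leq N\cdot o(q)\to0.
\end{equation}

(iv) \emph{Conclusion.} Take any sequence $\rho\to0$. By \eqref{eq:mean} and \eqref{eq:gaps}, it has a subsequence along which, for $\nu$-a.e.\ $y$, we have $\sum_np_n(y)\to\lambda$ and $\mu(\Delta(\cdot,y)<K\ell)\to0$ for all $K\in\mathbb N$. Since also $\ell\max_np_n=O(\ell\rho^d)$, conditions (a) and (c) hold for a.e.\ $y$.

Condition (b) is trivial for $k=1$. For $k\geq2$, note that $u_n(\cdot,y)$ is the composition of $a(nq)F(\cdot,R^ny)$ with $T_y^n$. Apply (MEM) to each of the at most $N^k$ tuples. By \eqref{eq:norms},
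\[
\Big|\int Z_k^{K\ell}(u)\dd\mu-Z_k^{K\ell}(p)\Big|
=O\big(N^k\rho^{-2rk}e^{-\gamma K\ell}\big)=O\big(\rho^{\gamma K-k(d+d'+2r)}\big).
\]
This tends to $0$ once $K=K(k,y)$ is large enough.

Lemma \ref{lem:poisson} now gives $\int\prod_n(1-u_n(x,y))\dd\mu(x)\to e^{-\lambda}$ for a.e.\ $y$. By bounded convergence, \eqref{eq:goal} holds along the subsequence. Since the original sequence was arbitrary, \eqref{eq:goal} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
In (i) and (ii), take $G=Y$. In (iii) we may assume (NSR). By Egorov's theorem, there are sets $G_1\subset G_2\subset\dots$ exhausting $Y$ up to a null set, on each of which the limit along $\rho=2^{-j}$ is uniform. If (LR$'$) holds, keep in $G_i$ only those $y$ for which $c_y=1/i$ works at all these radii. The sets still exhaust $Y$. Almost every $y^*$ is a Lebesgue density point of some $G_i$, and then (U) holds with $G=G_i$.
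\end{proof}

\section{Verification of Example \ref{ex:counter}}\label{sec:ex}

\subsection{Three observations}
Write $|y|$ for the distance to $0$ in $\TT$, and use the norm $\|f\|_{C^1}=\sup|f|+\Lip f$. Let $D(x)=2x$ on $\TT^d$. In both examples there are $\mu$-preserving bijections $H_y$ with
\[
T_y=H_{Ry}\circ D\circ H_y^{-1},\qquad\text{so that}\qquad T_y^n=H_{R^ny}\circ D^n\circ H_y^{-1}.
\]

(A) Let $E_s$ denote averaging over dyadic cubes of side $2^{-s}$. Suppose that, for all $y$, $f$ and $s\geq0$,
\begin{equation}\label{eq:dyadic}
\|f\circ H_y-E_s(f\circ H_y)\|_{L^1}\leq C2^{-s/2}\Lip f.
\end{equation}
Then (MEM) holds with $r=1$ and constants independent of $y$ and $k$. Indeed, let $s$ be the least gap between the $n_i$, and put $F_i=f_i\circ H_{R^{n_i}y}$. The functions $(E_sF_i)\circ D^{n_i}$ depend on disjoint blocks of binary digits, so they are independent. Replacing the $F_i$ by $E_sF_i$ one at a time costs at most
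\[
C2^{-s/2}\sum_i\Lip f_i\prod_{j\neq i}\sup|f_j|\leq C2^{-s/2}\prod_i\|f_i\|_{C^1}.
\]

(B) Suppose that $b_0,b_1,\dots\in\TT^d$ satisfy $\dist(D^nb_0,b_n)\geq c2^{-n}$ for $n\geq1$. The set $B_\rho(b_0)\cap D^{-n}B_\rho(b_n)$ is empty unless $(2^n+1)\rho>c2^{-n}$. For small $\rho$ this forces $n\geq\ell/2$. Counting preimage intervals in one coordinate shows that the set has relative measure $O(2^{-n}+\rho)$ in $B_\rho(b_0)$. The sum of these bounds over $\ell/2\leq n\leq\ell^2$ tends to $0$. These are the estimates needed for (LR$'$) and for (NSR) with $\xi=\ell^2$. Only small $\rho$ matter, since return times are at least $1$.

(C) Suppose that, along a sequence of radii, $m_Q(\varphi_Q\leq g)\geq\theta>0$ for integers $g=o(1/q)$. Then the PLT fails. Indeed, splitting according to the last visit up to time $N=\lfloor t/q\rfloor$ gives
\[
m(\varphi_Q\leq N)=\sum_{i=0}^{N-1}m\big(Q\cap\{\varphi_Q>i\}\big)\leq gq+(1-\theta)t,
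\]
and $(1-\theta)t<1-e^{-t}$ for small $t>0$.

\subsection{Part (i)}
Here $R(y)=3y$ and $H_y(x)=x+(y,\dots,y)$, so \eqref{eq:dyadic} is clear. The correlations of $C^1$ functions under $R$ decay exponentially, which gives (EE). By the Borel--Cantelli lemma, a.e.\ $y$ satisfies $|(3^n-2^n)y|\geq c_y2^{-n}$ for all $n\geq1$. So (B), with $b_n=H_{R^ny}^{-1}(0)$, gives (LR$'$) and (NSR) at $x^*=0$. But $S$ is Lipschitz and fixes the origin, so (C) applies with $g=1$.

\subsection{Part (ii)}
\emph{The base.} Let $\alpha=(\sqrt5-1)/2$, so that $|n\alpha|\geq1/(3n)$ for $n\geq1$. Choose integers $n_j$ with $|n_j\alpha|\leq1/n_j$, with $n_1$ large and $n_{j+1}\geq4^{n_j}$. Put $I_j=(2^{-n_j},2^{1-n_j})$. The intervals $I_j$, $-I_j$ and $I_j+n_j\alpha$, for $j\geq1$, are pairwise disjoint. Let $h$ exchange $-I_j$ and $I_j+n_j\alpha$ by translations, for every $j$, and fix all other points. Define
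\[
R(y)=h(h(y)+\alpha),\qquad y^*=0.
\]
Then $R^{n_j}I_j=-I_j$.

Since $\sum_j1/n_j<\infty$, the variation of $f\circ h$ is $O(\|f\|_{C^1})$. Ergodic sums of a function of variation $V$ under the golden rotation deviate from their mean by $O(V\log(N+1))$ \cite[Chapter 2, Theorems 3.4 and 5.1]{KN}. This gives (EE).

For small $\rho$, the map $h$ sends $B_\rho(0)$ into a ball of radius $O(1/\ell)$ about $0$. So a return to $B_\rho(0)$ at time $n$ forces $|n\alpha|=O(1/\ell)$. This gives (LR).

\smallskip
\emph{The fibre.} Let $x^*=(\sqrt2,0,\dots,0)$. Since $\sqrt2$ is badly approximable, (B) applies with $b_n=x^*$ for all $n$. Consider a row of seven dyadic cubes of side $2^{-n_j}$, starting with the one containing $x^*$. One of them, $C_j$, is at distance at least $2^{-n_j}$ from both $x^*$ and $D^{n_j}x^*$.

Expand $x$ in binary, with digits in $\{0,1\}^d$. Let $H^{(j)}$ interchange the first two blocks of $n_j$ digits if one of them is the address of $C_j$, and do nothing otherwise. This is a $\mu$-preserving involution with the following properties:
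\begin{itemize}
\item it is a translation on each dyadic cube of side $4^{-n_j}$;
\item it is the identity outside $C_j\cup D^{-n_j}C_j$, in particular on $B_{4^{-n_j}}(x^*)$;
\item $D^{n_j}H^{(j)}C_j\subset C_j$.
\end{itemize}
Let $H_y=H^{(j)}$ for $y\in I_j$, and let $H_y$ be the identity for all other $y$. The first property gives \eqref{eq:dyadic} for $s\geq2n_j$. The second gives it for $s<2n_j$, because then $\mu(C_j\cup D^{-n_j}C_j)\leq2\cdot2^{-s/2}$.

By the Borel--Cantelli lemma, a.e.\ $y$ satisfies $|R^ny|\geq c_y(n+1)^{-2}$ for all $n\geq0$. Fix such a $y$ and let $\rho$ be small. If $n\leq\ell^2$ and $R^ny\in I_j$, then $4^{-n_j}>\rho$. So $H_{R^ny}$ is the identity on $B_\rho(x^*)$ for all $0\leq n\leq\ell^2$. Up to time $\ell^2$, the returns to this ball are therefore those of $D$, and (B) gives (LR$'$) and (NSR).

Finally, $S^{n_j}(C_j\times I_j)\subset C_j\times(-I_j)$. For $\rho$ a suitable constant multiple of $2^{-n_j}$, both sets lie in $Q$ and fill a fixed proportion of it. So (C) applies with $g=n_j$, and the PLT fails at $(x^*,0)$.

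\end{document}
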